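\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\labelenumi}{\textup{\alph{enumi})}}
\allowdisplaybreaks

\title{Detecting independence in normed spaces:\\ distance covariance, interpoint distances and embeddings in $L_0$}
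\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized distance covariance replaces the Euclidean distances in the dependence measure of Sz\'ekely, Rizzo and Bakirov by other functions. We determine the norms for which this can succeed. For random elements of two separable Banach spaces, the distance covariances built from all functions of the two norms characterize independence if, and only if, both spaces embed in $L_0$. Neither moments nor densities are assumed. The same condition decides whether the laws of the distances within and between two populations always reveal that the populations differ.

In particular, every norm in dimension at most three is admissible, although for some of them no single function of the norm is sufficient. For the Minkowski distance with $p>2$ in dimension $n\geq4$ we construct independent copies $Z,Z'$ of a random vector such that $\|Z-Z'\|$ and $\|Z+Z'\|$ have the same law, while the laws of $Z$ and $-Z$ are mutually singular. Thus the theorem of Maa, Pearl and Bartoszy\'nski on interpoint distances fails without regularity assumptions. We show that it holds for all norms on $\R^n$ if the densities are in $L^r$ for some $r>2n/(n+3)$, and that this exponent cannot be lowered.
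\end{abstract}

\section{Introduction}

Distance covariance, due to Sz\'ekely, Rizzo and Bakirov \cite{SRB}, measures the dependence of two random vectors through the distances between sample points. Let $X$ and $Y$ take values in separable Banach spaces $E$ and $F$, and let $(X_i,Y_i)$ be independent copies of $(X,Y)$. For bounded continuous functions $f,g:[0,\infty)\to\R$ put
\begin{align}
V^2_{f,g}(X,Y)&:=\Ee f(\|X_1-X_2\|)\,g(\|Y_1-Y_2\|)-2\,\Ee f(\|X_1-X_2\|)\,g(\|Y_1-Y_3\|)\notag\\
&\qquad+\Ee f(\|X_1-X_2\|)\;\Ee g(\|Y_1-Y_2\|).\label{eq:V}
\end{align}
The square is only notation, as this number may be negative. Under moment conditions one may also use unbounded $f$ and $g$. Euclidean norms and $f(r)=g(r)=r$ give the original distance covariance, which is zero exactly for independent $X$ and $Y$. The Hilbert--Schmidt independence criterion with radial kernels is of the form \eqref{eq:V} as well, cf.~\cite{SSGF}.

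It was soon asked which other distances can be used \cite{Kosorok,GFS}. Lyons \cite{Lyons} showed that the choice $f(r)=g(r)=r$ works precisely for metrics of strong negative type. B\"ottcher, Keller-Ressel and Schilling \cite{BKS} developed the theory for continuous negative definite functions whose L\'evy measures have full support, and this includes the Minkowski distance $\ell_p$ with $1<p\leq2$. Both approaches stop at $p>2$: in dimension $n\geq 3$ no non-constant continuous function of such a norm is positive or negative definite \cite{Misiewicz,Zastavnyi}.

This does not mean that the distances have lost the information. One can use several functions at once, for instance a kernel with many bandwidths, or one can compare entire distributions of distances, as in the two-sample test of \cite{MMV}. Such procedures rest on a theorem of Maa, Pearl and Bartoszy\'nski \cite{MPB}: for independent $Z,Z'\sim P$ and $\tilde Z,\tilde Z'\sim Q$ in $\R^n$,
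\begin{equation}\label{eq:MPB}
\law(\|Z-Z'\|)=\law(\|\tilde Z-\tilde Z'\|)=\law(\|Z-\tilde Z\|)\quad\Longrightarrow\quad P=Q.
\end{equation}
Here the norm is arbitrary, but the laws have to be discrete, or to have square integrable densities satisfying a further regularity condition. Betken, Marjanovic and Proksch \cite{BMP} recently extended this to more general dissimilarities, again for laws with densities. For the Euclidean norm no densities are needed, see Baringhaus and Franz \cite{BF}. We are led to three problems:
\begin{enumerate}
\item For which norms does the vanishing of all $V^2_{f,g}(X,Y)$ imply independence?
\item For which norms does \eqref{eq:MPB} hold for all laws $P$ and $Q$?
\item How much regularity does \eqref{eq:MPB} need if the norm is arbitrary?
\end{enumerate}

We show that the first two problems have the same answer: it is necessary and sufficient that the spaces \emph{embed in $L_0$} (Theorem~\ref{thm:main} and Corollary~\ref{cor:two}). This notion comes from convex geometry \cite{KKYY}. In $\R^n$ it means that
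\[
\log\|x\|=\int\log|x\cdot\xi|\,\mu(\dd\xi)+\text{const}
\]
for a probability measure $\mu$ on the sphere. For example,
\[
\text{the Minkowski distance $\ell_p$ on $\R^n$ is admissible}\iff p\leq2\ \text{ or }\ n\leq3,
\]
and the supremum norm on $C[0,1]$ is not admissible. Whenever the condition fails, there are an integrable random vector $X$ and a non-constant function $Y$ of $X$ such that $\|X_1-X_2\|$ is independent of the whole sequence $(Y_i)$. To our knowledge, no norm was previously known to violate \eqref{eq:MPB}. For the third problem we find that the critical integrability exponent of the densities is $2n/(n+3)$ (Theorem~\ref{thm:Lr}).

The closest earlier result is Koldobsky's theorem \cite{Kol11}, conjectured by Lisitsky, that a norm with a non-constant continuous positive definite function $f(\|x\|)$ embeds in $L_0$. It implies that outside $L_0$ each single $f$ overlooks some dependence. We need one dependent pair which is overlooked by all $f$ simultaneously. In the other direction, we have to prove uniqueness in spaces which have no such positive definite function.

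Section~\ref{sec:tools} contains the tools, and Section~\ref{sec:main} the two halves of the characterization. In Section~\ref{sec:est} we obtain a test which is consistent against every alternative. Section~\ref{sec:two} deals with the two-sample problem.

\begin{notation}
Banach spaces are real, separable and different from $\{0\}$, and signed measures are finite Borel measures. We write $\law(X)$ for the law of $X$, $|x|$ for the Euclidean norm, and $\hat\varphi(\xi)=\int \ee^{-\ii x\cdot\xi}\varphi(x)\,\dd x$. The letter $c$ stands for constants in $(0,\infty)$ which may change from line to line.
\end{notation}

\section{Fundamental tools}\label{sec:tools}

\subsection{Spaces which embed in $L_0$}

\begin{definition}
A Banach space $E$ \emph{embeds in $L_0$} if for every finite-dimensional subspace $H\subset E$ there are a probability measure $\mu$ on the unit ball of the dual of $H$ and a number $c_H\in\R$ such that
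\begin{equation}\label{eq:L0}
\log\|x\|=\int\log|\xi(x)|\,\mu(\dd\xi)+c_H,\qquad x\in H\setminus\{0\}.
\end{equation}
\end{definition}

In finite dimensions this is the notion of Kalton, Koldobsky, Yaskin and Yaskina \cite[Sec.~2]{KKYY}. It is an isometric property, and it passes to subspaces. We use the following known facts, in which Fourier transforms are taken in the sense of distributions.

\begin{theorem}\label{thm:known}
Let $E=(\R^n,\|\cdot\|)$ be a normed space.
\begin{enumerate}
\item $E$ embeds in $L_0$ if, and only if, the Fourier transform of $-\log\|x\|$ is positive on $\R^n\setminus\{0\}$ \textup{\cite[Thm.~3.1]{KKYY}}. This is always the case if $n\leq3$ \textup{\cite[Cor.~4.3]{KKYY}}.
\item If $p>0$ is not an even integer, $E$ embeds isometrically in $L_p$ if, and only if, the Fourier transform of $\Gamma(-p/2)\|x\|^p$ is positive on $\R^n\setminus\{0\}$ \textup{\cite[Thm.~6.10]{Kol05}}.
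\item If $E$ embeds isometrically in $L_p$ for some $p\in(0,2]$, then it embeds in $L_0$. If it embeds in $L_0$, then $\|x\|^{-s}$ is a positive definite distribution for all $s\in(0,n)$ \textup{\cite[Thms.~6.7 and~6.3]{KKYY}}.
\item If $E=\ell_p^n$ with $2<p\leq\infty$ and $n\geq4$, then $\|x\|^{-s}$ is not positive definite for any $s\in(0,n-3)$ \textup{\cite[Chap.~4]{Kol05}}.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:spaces}
Hilbert spaces, the spaces $L_p$ with $1\leq p\leq2$ and all spaces of dimension at most three embed in $L_0$. The spaces $\ell_p^4$ with $2<p\leq\infty$ do not, and neither does any space containing one of them isometrically. This excludes $L_p[0,1]$ for $p>2$, $C[0,1]$, and the $d\times d$ matrices, $d\geq4$, with the operator norm.
\end{example}

\subsection{Measuring independence with radial parts}

We call a signed measure $D$ on a Banach space \emph{positive definite} if it is invariant under $z\mapsto-z$ and $\int h\,\dd D\geq0$ for all real continuous positive definite functions $h$. The \emph{radial part} $\rad D$ of a measure $D$ on $E$ is its image under $x\mapsto\|x\|$. For a measure on $E\times F$ it is the image under $(x,y)\mapsto(\|x\|,\|y\|)$.

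For a signed measure $\vartheta$ let $\vartheta^\circ$ be the image of $\vartheta\otimes\vartheta$ under $(z,z')\mapsto z-z'$. This measure is positive definite. Indeed, $h(z-z')=\langle\kappa(z),\kappa(z')\rangle$ for a bounded continuous map $\kappa$ into a Hilbert space, and so $\int h\,\dd\vartheta^\circ=\|\int\kappa\,\dd\vartheta\|^2$. Since the characteristic functional of $\vartheta^\circ$ is $|\hat\vartheta|^2$, we have $\vartheta^\circ=0$ only for $\vartheta=0$.

Multiplying out $\vartheta\otimes\vartheta$ gives
\begin{equation}\label{eq:Vrad}
V^2_{f,g}(X,Y)=\int f\otimes g\;\dd(\rad\vartheta^\circ)\quad\text{for}\quad\vartheta=\law(X,Y)-\law(X)\otimes\law(Y),
\end{equation}
and, in the notation of \eqref{eq:MPB},
\begin{equation}\label{eq:PQrad}
\rad(P-Q)^\circ=\law(\|Z-Z'\|)+\law(\|\tilde Z-\tilde Z'\|)-2\law(\|Z-\tilde Z\|).
\end{equation}
So we have to decide whether a non-zero measure $\vartheta^\circ$ can have radial part zero.

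\subsection{Elementary estimates for a smoothed logarithm}

The next lemma writes $\log\|x\|$ as a superposition of dilates of one positive definite function. In general this function does not depend on the norm alone.

\begin{lemma}\label{lem:k}
If $E$ embeds in $L_0$, there is a continuous positive definite function $k:E\to(0,1]$ such that the functions
\[
k_u(x):=k(\ee^{-u}x),\qquad U_u(x):=\int_u^\infty(1-k_s(x))\,\dd s,\qquad u\in\R,
\]
have the following properties.
\begin{enumerate}
\item $k(x)=1$ if, and only if, $x=0$, and $k(x)\to0$ as $\|x\|\to\infty$.
\item $u\mapsto u+U_u(x)$ has derivative $k_u(x)$ and maps $\R$ onto $(\log\|x\|,\infty)$, where $\log0=-\infty$.
\item For every $\gamma>0$ both $U_u(x)^\gamma k_u(x)$ and $\int_\R U_u(x)^\gamma k_u(x)\,\dd u$ are bounded by a constant depending only on $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a unit vector $x_0$ and a standard Cauchy random variable $C$, and set $U(x):=\Ee\log\|x+Cx_0\|$. Let $H$ be a finite-dimensional subspace containing $x_0$. By \eqref{eq:L0} the linear functional $\tau(x):=\xi(x)/\xi(x_0)$ is defined for $\mu$-almost all $\xi$, and $\log\|x\|=\int\log|\tau(x)|\,\dd\mu$ on $H\setminus\{0\}$. We have $\Ee\log|t+C|=\frac12\log(1+t^2)$, and $\log|\tau(x)+C|$ is bounded above by the integrable function $\log(\|x\|+|C|)-\log|\xi(x_0)|$. Tonelli's theorem gives the first of the following formulae, and the second is a definition:
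\[
U(x)=\frac12\int\log\bigl(1+\tau(x)^2\bigr)\,\dd\mu,\qquad k(x):=\int\frac{\dd\mu}{1+\tau(x)^2},\qquad x\in H.
\]
A direct integration shows $U(\ee^{-u}x)=\int_u^\infty(1-k_s(x))\,\dd s$. Therefore $k$ does not depend on the choice of $H$, and $U_u(x)=U(\ee^{-u}x)$. Since $1/(1+t^2)$ is positive definite, so is $k$. For $x\neq0$ we have $\tau(x)\neq0$ almost everywhere, hence $k(x)<1$.

By the triangle inequality, $U(x)\leq\Ee\log(\|x\|+|C|)$. We combine this with $\Ee\log|C|=0$, $\Ee|C|^{\pm1/2}<\infty$ and $t/(1+t)\leq\log(1+t)\leq\sqrt t$. For $x\neq0$ we obtain
\begin{gather*}
\tfrac12(1-k(x))\leq U(x)\leq c\|x\|^{1/2},\\
\tfrac12k(x)\leq\frac12\int\log\bigl(1+\tau(x)^{-2}\bigr)\,\dd\mu=U(x)-\log\|x\|\leq c\|x\|^{-1/2}.
\end{gather*}
The first line shows that $k$ is continuous at $0$, hence everywhere. The second line gives the limit in a), and it shows that $u+U_u(x)\to\log\|x\|$ as $u\to-\infty$, which yields b). Finally, with $r=\ee^{-u}\|x\|$, the product $U_u(x)^\gamma k_u(x)$ is at most $cr^{\gamma/2}$ for $r\leq1$ and at most $c(1+\log r)^\gamma r^{-1/2}$ for $r\geq1$. This proves c).
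\end{proof}

\section{Generalized distance covariance in normed spaces}\label{sec:main}

\subsection{Norms which embed in $L_0$}

Throughout this subsection $E$ and $F$ embed in $L_0$. We write $k_u,U_u$ and $k'_v,U'_v$ for the functions of Lemma~\ref{lem:k} on $E$ and on $F$. The plan is to expand a slowly varying function of $(\log\|x\|,\log\|y\|)$ into products of the $k_u$ and $k'_v$. The lowest order whose integral is not yet known to vanish has a definite sign, and this forces it to vanish too. We need suitable test functions.

\begin{lemma}\label{lem:W}
For every integer $J\geq1$ there is a function $W\in C^\infty(\R^2)$ whose partial derivatives of order $J$ are non-negative on $\R^2$ and strictly positive at the origin, and which satisfies
\begin{equation}\label{eq:W}
|\nabla^mW(u,v)|\leq c\,(1+|u|+|v|)^{J-1-m},\qquad m=0,\dots,J+1.
\end{equation}
\end{lemma}

\begin{proof}
Pick $\omega\in C^\infty(\R)$ such that $\omega^{(J)}\geq0$ has compact support and $\omega^{(J)}(0)>0$. Pick $\nu\in C_c^\infty(0,1)$ with $\nu\geq0$ and $\nu\neq0$. For $W(u,v):=\int\omega(tu+(1-t)v)\,\nu(t)\,\dd t$ and $m=i+j$ we have
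\[
\partial_u^i\partial_v^jW(u,v)=\int\omega^{(m)}\bigl(v+t(u-v)\bigr)\,t^i(1-t)^j\nu(t)\,\dd t.
\]
This gives the signs, and \eqref{eq:W} for $m<J$. For $m\geq J$ the integral is bounded, and it vanishes unless $|u|+|v|\leq c(1+|u-v|)$. Since $\omega^{(J-1)}$ is bounded, $m-J+1$ integrations by parts in $t$ show that it is $O(|u-v|^{J-1-m})$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $D$ be a positive definite measure on $E\times F$ with $\rad D=0$. Assume that both marginals of $D$, and the restrictions of $D$ to $E\times\{0\}$ and $\{0\}\times F$, are zero. Then $D=0$.
\end{proposition}

\begin{proof}
Let $\varepsilon(u)$ be the total variation of the $F$-marginal of $k_u(x)D(\dd x,\dd y)$, and let $\varepsilon'(v)$ be the total variation of the $E$-marginal of $k'_v(y)D(\dd x,\dd y)$. The function $k_u$ tends to $1$ as $u\to\infty$, and to the indicator of $\{0\}$ as $u\to-\infty$. By dominated convergence and our assumptions, $\varepsilon$ and $\varepsilon'$ are bounded continuous functions which tend to $0$ at $\pm\infty$. For a function $\Omega$ on $\R^2$ put
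\[
[\Omega]:=\sup_{u,v}|\Omega(u,v)|+\int\varepsilon(u)\sup_v|\Omega(u,v)|\,\dd u+\int\varepsilon'(v)\sup_u|\Omega(u,v)|\,\dd v.
\]
A change of scale and dominated convergence show that
\begin{equation}\label{eq:Pi}
\lim_{\lambda\to\infty}[\Pi_\lambda]=0,\qquad\text{where}\quad\Pi_\lambda(u,v):=\frac{\lambda}{\lambda^2+u^2+v^2}.
\end{equation}

\emph{Step 1: the induction.} A \emph{monomial} of degree $i+j$ is a function
\[
k_{s_1}(x)\cdots k_{s_i}(x)\,k'_{t_1}(y)\cdots k'_{t_j}(y).
\]
It is positive definite, so its $D$-integral is non-negative. If $i=0$ or $j=0$, the integral is zero because the marginals vanish. This covers the degrees $0$ and $1$. Let $J\geq0$ and assume that all monomials of degree less than $J+2$ have integral zero. We want to show the same for degree $J+2$. Define
\[
z_{ij}(u,v):=\frac{(-1)^{i+j}}{i!\,j!}\int U_u(x)^ik_u(x)\,U'_v(y)^jk'_v(y)\,D(\dd x,\dd y).
\]
These functions are bounded and continuous by Lemma~\ref{lem:k}.c). By the definition of $U_u$, $U'_v$ and Fubini's theorem,
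\[
z_{ij}(u,v)=\frac1{i!\,j!}\int_{[u,\infty)^i}\int_{[v,\infty)^j}\biggl(\int k_u\prod_{l=1}^i(k_{s_l}-1)\cdot k'_v\prod_{l=1}^j(k'_{t_l}-1)\,\dd D\biggr)\dd t\,\dd s.
\]
We multiply out and use the induction hypothesis. If $i+j<J$, we get $z_{ij}=0$. If $i+j=J$, only the monomial of top degree remains, and so $z_{ij}\geq0$. The integral of a monomial is continuous in the parameters, and symmetric in the $s_l$ and in the $t_l$. It is therefore enough to prove that $z_{ij}\equiv0$ for $i+j=J$.

For $J\geq1$, Lemma~\ref{lem:k}.c) yields $\int z_{J0}(u,v)\,\dd u\leq c\,\varepsilon'(v)$ and $\int z_{0J}(u,v)\,\dd v\leq c\,\varepsilon(u)$. It also shows that $z_{ij}\in L^1(\R^2)$ if $i,j\geq1$. Hence
\begin{equation}\label{eq:apriori}
\sum_{i+j=J}\iint|\Omega|\,z_{ij}\,\dd u\,\dd v\leq c\,[\Omega],\qquad J\geq1.
\end{equation}

\emph{Step 2: use of the radial part.} Let $w\in C_c^\infty(\R^2)$. By Lemma~\ref{lem:k}.b),
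\begin{equation}\label{eq:radial}
\iint w\bigl(u+U_u(x),\,v+U'_v(y)\bigr)\,k_u(x)k'_v(y)\,\dd u\,\dd v=\int_{\log\|x\|}^\infty\int_{\log\|y\|}^\infty w(u,v)\,\dd v\,\dd u.
\end{equation}
This is a bounded function of $(\|x\|,\|y\|)$, so its $D$-integral is zero. For $a,b\geq0$ write
\[
w(u+a,v+b)=\sum_{i+j\leq J}\frac{a^ib^j}{i!\,j!}\,\partial_u^i\partial_v^jw(u,v)+\rho(a,b),\qquad\rho(a,b)=\rho(a,0)+\rho(0,b)+\tilde\rho(a,b),
\]
where we suppress the dependence of $\rho$ and $\tilde\rho$ on $(u,v)$. Taylor's formula gives
\begin{gather*}
|\rho(a,0)|\leq c\,a^{J+1}\sup_{u}|\nabla^{J+1}w(u,v)|,\qquad|\rho(0,b)|\leq c\,b^{J+1}\sup_{v}|\nabla^{J+1}w(u,v)|,\\
|\tilde\rho(a,b)|\leq c\,\sqrt{ab}\,(a+b)^J\sup_{u,v}|\nabla^{J+1}w(u,v)|.
\end{gather*}
For the last bound assume, say, $a\leq b$, and estimate $\rho(a,b)-\rho(0,b)$ by means of $|\partial_a\rho|\leq c(a+b)^J\sup|\nabla^{J+1}w|$.

We insert this expansion with $a=U_u(x)$ and $b=U'_v(y)$ into \eqref{eq:radial} and integrate with respect to $D$. Each term is absolutely integrable by Lemma~\ref{lem:k}.c). Consider the term with $\rho(a,0)$ for fixed $v$. Integration in $u$ produces $k'_v(y)$ times a function of $x$ alone, which is bounded by $c\sup_u|\nabla^{J+1}w(u,v)|$. Its $D$-integral is thus at most $c\,\varepsilon'(v)\sup_u|\nabla^{J+1}w(u,v)|$ in modulus. The term with $\rho(0,b)$ is symmetric to this one. The term with $\tilde\rho$ contributes at most $c\sup|\nabla^{J+1}w|$, again by Lemma~\ref{lem:k}.c). Since $z_{ij}=0$ for $i+j<J$, we arrive at
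\begin{equation}\label{eq:key}
\biggl|\sum_{i+j=J}\iint\partial_u^i\partial_v^jw\cdot z_{ij}\,\dd u\,\dd v\biggr|\leq c\,[\nabla^{J+1}w].
\end{equation}

\emph{Step 3: the choice of $w$.} Let $\chi\in C_c^\infty(\R^2)$ be non-negative and equal to $1$ on the unit disc. If $J=0$, take $w=\chi(\cdot/\lambda)$. Then $|\nabla w|\leq c\,\Pi_\lambda$, and \eqref{eq:Pi}, \eqref{eq:key} and Fatou's lemma give $z_{00}\equiv0$.

If $J\geq1$, take $w=\lambda^JW(\cdot/\lambda)\,\chi(\cdot/L)$ with $L\geq\lambda\geq1$ and $W$ from Lemma~\ref{lem:W}. By \eqref{eq:W}, the derivatives of order $m$ of $\lambda^JW(\cdot/\lambda)$ are bounded by $c\lambda(\lambda+|u|+|v|)^{J-1-m}$. Leibniz' rule shows that, for $i+j=J$,
\[
|\nabla^{J+1}w|\leq c\,\Pi_\lambda,\qquad\bigl|\partial_u^i\partial_v^jw-(\partial_u^i\partial_v^jW)(\cdot/\lambda)\,\chi(\cdot/L)\bigr|\leq c\lambda\,\Pi_L,
\]
with $c$ independent of $\lambda$ and $L$. From \eqref{eq:apriori} and \eqref{eq:key} we get
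\[
\sum_{i+j=J}\iint(\partial_u^i\partial_v^jW)(\cdot/\lambda)\,\chi(\cdot/L)\,z_{ij}\,\dd u\,\dd v\leq c\,[\Pi_\lambda]+c\lambda\,[\Pi_L].
\]
All integrands are non-negative. We let first $L\to\infty$ and then $\lambda\to\infty$. Fatou's lemma and \eqref{eq:Pi} give $\sum_{i+j=J}\partial_u^i\partial_v^jW(0,0)\iint z_{ij}\,\dd u\,\dd v=0$. So $z_{ij}\equiv0$, and the induction is complete.

\emph{Step 4: from monomials to all functions.} This is a variant of the usual algebra argument for universal kernels, cf.~\cite{Steinwart}. For points $x_l\in E$ and $y_l\in F$ let
\[
h(x,y):=\prod_{l=1}^ik(x-x_l)\prod_{l=1}^jk'(y-y_l),\qquad h_0(x,y):=k(x)^ik'(y)^j.
\]
Restrict these functions to a product of finite-dimensional subspaces containing the $x_l$ and the $y_l$. By Bochner's theorem $h_0$ is the Fourier transform of a probability measure. Translation multiplies the spectral measure of a factor by a function of modulus one. Hence $h$ is the Fourier transform of a complex measure whose modulus is dominated by that probability measure. If $h_e$ is the even part of $h$, it follows that $h_0\pm h_e$ are positive definite. Thus $|\int h\,\dd D|=|\int h_e\,\dd D|\leq\int h_0\,\dd D=0$.

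The functions $h$ form a multiplicative family which contains $1$. By Lemma~\ref{lem:k}.a) and continuity, those with $x_l,y_l$ in fixed countable dense sets already separate the points of $E\times F$. So they generate the Borel $\sigma$-algebra, and the monotone class theorem yields $D=0$.
\end{proof}

The additional assumptions in Proposition~\ref{prop:unique} are automatically satisfied.

\begin{theorem}\label{thm:unique}
Let $E$ and $F$ embed in $L_0$. A positive definite measure $D$ on $E$, or on $E\times F$, with $\rad D=0$ is zero.
\end{theorem}

\begin{proof}
Let first $D$ be a measure on $E$. From $\rad D=0$ we get $D(E)=D(\{0\})=0$. Take an absolutely continuous signed measure $\eta\neq0$ on $\R$ with $\eta(\R)=0$. If $h$ is real, continuous and positive definite on $E\times\R$, then so is $x\mapsto\int h(x,y)\,\eta^\circ(\dd y)$ on $E$. Hence $D\otimes\eta^\circ$ is positive definite. It satisfies all assumptions of Proposition~\ref{prop:unique} with $F=\R$, and so $D=0$.

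Now let $D$ be a measure on $E\times F$. The $E$-marginal of $k'_v(y)D(\dd x,\dd y)$ is positive definite. It converges in total variation to the $E$-marginal of $D$ as $v\to\infty$, and to $D(\,\cdot\times\{0\})$ as $v\to-\infty$. Both limits are positive definite and have radial part zero, so they vanish by the first part. The same is true with $E$ and $F$ interchanged, and Proposition~\ref{prop:unique} applies.
\end{proof}

\subsection{Norms which do not embed in $L_0$}

Let $\|\cdot\|$ be a norm on $\R^n$. We denote by $\Pc$ the set of Schwartz functions $\varphi$ such that $\hat\varphi$ is even, non-negative and compactly supported in $\R^n\setminus\{0\}$. These functions are real and even, and all their moments vanish. The radial part of any $\varphi\in L^1(\R^n)$ is described by
\[
K_\varphi(u):=\int_{\|x\|\leq\ee^u}\varphi(x)\,\dd x,\qquad u\in\R.
\]
For $\varphi\in\Pc$ we have $K_\varphi(u)=O(\ee^{nu})$ as $u\to-\infty$, and $K_\varphi$ decays faster than every exponential as $u\to\infty$. Put $\Lambda_s(x):=(\|x\|^{-s}-1)/s$ and $\Lambda_0(x):=-\log\|x\|$. Fubini's theorem and $\int\varphi\,\dd x=0$ give
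\begin{equation}\label{eq:G}
G_\varphi(s):=\int_\R K_\varphi(u)\,\ee^{-su}\,\dd u=\int_{\R^n}\varphi(x)\Lambda_s(x)\,\dd x,\qquad s<n.
\end{equation}
This is a continuous function of $s$. We call $s$ \emph{indefinite} if $G_\varphi(s)$ takes strictly positive and strictly negative values as $\varphi$ runs through $\Pc$.

\begin{lemma}\label{lem:indef}
\begin{enumerate}
\item If $s\in(0,n)$ is not indefinite, then $\|x\|^{-s}$ is positive definite.
\item If $s=-p<0$ is not indefinite, then either $p$ is an even integer and $\|x\|^p$ is a polynomial, or the space embeds isometrically in $L_p$.
\item If the space does not embed in $L_0$, every $s\in[-2,0]$ is indefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_0\in\Pc\setminus\{0\}$ be rotationally invariant. Polar coordinates show that $G_{\varphi_0}(s)$ is a strictly positive multiple of the same quantity for the Euclidean norm. For that norm the Fourier transform of $\Lambda_s$ on $\R^n\setminus\{0\}$ is
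\[
2^{n-s-1}\pi^{n/2}\,\frac{\Gamma((n-s)/2)}{\Gamma(1+s/2)}\,|\xi|^{s-n}.
\]
Thus $G_{\varphi_0}(s)$ has the sign of $1/\Gamma(1+s/2)$. Suppose that $s$ is not indefinite.

If $s\notin\{-2,-4,\dots\}$, it follows that the Fourier transform of $\Gamma(1+s/2)\Lambda_s$ is positive on $\R^n\setminus\{0\}$. For $s=0$ the space then embeds in $L_0$, and for $s=-p<0$ it embeds in $L_p$, by Theorem~\ref{thm:known}.a),~b). For $s>0$ positivity extends to $\R^n$: by homogeneity, cutting off a test function smoothly in a ball of radius $\delta$ about the origin changes the pairing by $O(\delta^s)$.

Let $s=-p\in\{-2,-4,\dots\}$ and $\varphi\in\Pc$. Choose $\varphi_0$ as above with $\varphi_0-\varphi\in\Pc$. The numbers $G_\varphi(s)$ and $G_{\varphi_0-\varphi}(s)$ add up to zero and do not have opposite signs, so they vanish. Hence the Fourier transform of $\|x\|^p$ is supported at the origin, and $\|x\|^p$ is a polynomial.

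This proves a), b) and the case $s=0$ of c). The rest of c) follows from b) and Theorem~\ref{thm:known}.c), because a norm whose square is a polynomial comes from an inner product.
\end{proof}

We want a positive definite function with an odd convolution square root. For $x_0\neq0$ let $\Pc(x_0)$ consist of those $\varphi$ for which $\hat\varphi(\xi)=(x_0\cdot\xi)^2\psi(\xi)$ with an even, non-negative $\psi\in C_c^\infty(\R^n\setminus\{0\})$.

\begin{lemma}\label{lem:odd}
There is an $x_0\neq0$ such that, for every indefinite $s\in[-2,n)$, $G_\varphi(s)$ takes both signs already on $\Pc(x_0)$.
\end{lemma}

\begin{proof}
By Alexandrov's theorem on convex functions, the norm has a second order Taylor expansion at some point $x_0\neq0$. Then $\Lambda_s(x_0+z)$ is the sum of a polynomial and a locally integrable function $\rho(z)$ of polynomial growth, with $\rho(z)=o(|z|^2)$ as $z\to0$. For $\varphi\in\Pc$, homogeneity and the vanishing moments give
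\[
h(t):=\int\varphi(y)\Lambda_s(tx_0+y)\,\dd y=|t|^{-s}\int\varphi(y)\rho(y/t)\,\dd y=o(|t|^{-s-2}),\qquad|t|\to\infty.
\]
Here we use that, for fixed $\delta>0$, the region $|y|>\delta|t|$ contributes less than any power of $1/|t|$. So $h$ is continuous and vanishes at infinity. Let $\varphi_\delta\in\Pc(x_0)$ have the Fourier transform $\hat\varphi(\xi)(x_0\cdot\xi)^2/((x_0\cdot\xi)^2+\delta^2)$. Then $\varphi_\delta=\varphi-\frac\delta2\int\varphi(\cdot-tx_0)\,\ee^{-\delta|t|}\,\dd t$, and
\[
G_\varphi(s)-G_{\varphi_\delta}(s)=\frac\delta2\int h(t)\,\ee^{-\delta|t|}\,\dd t\xrightarrow[\delta\to0]{}0.\qedhere
\]
\end{proof}

We now superpose dilates of finitely many functions from $\Pc(x_0)$. An antisymmetric choice of the weights makes the radial parts cancel exactly, and slow variation makes the weights positive. The second device is known for a single convolution, see \cite{DE,RS}.

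\begin{proposition}\label{prop:null}
Let $a_0\geq0$ and $0\leq b_0<n$. Assume that $G_\varphi(s)$ takes both signs on $\Pc(x_0)$ for every $s\in[-a_0,b_0]$. Then there are $a>a_0$, $b\in(b_0,n)$ and a non-zero, real, odd function $\Delta\in L^1(\R^n)$ such that
\begin{equation}\label{eq:decay}
|\Delta(x)|\leq c\,|x|^{-n}\min\{|x|^{b/2},|x|^{-a/2}\}
\end{equation}
and the measure $\vartheta=\Delta(x)\,\dd x$ satisfies $\rad\vartheta^\circ=0$.
\end{proposition}

\begin{proof}
By continuity and compactness there are $\varphi_1,\dots,\varphi_m\in\Pc(x_0)$ and an interval $I=[-a,b]$, with $a>a_0$ and $b_0<b<n$, such that for each $s\in I$ both signs occur among the numbers $G_j(s):=G_{\varphi_j}(s)$. Write $K_j=K_{\varphi_j}$ and $\hat\varphi_j=(x_0\cdot\xi)^2\psi_j$. Enlarging the family, we may assume that $\psi_1\neq0$ is rotationally invariant. With $G_j^\pm$ denoting positive and negative parts, define continuous functions on $I$ by
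\[
p_j:=1+G_j^+\,\frac{\sum_lG_l^-}{\sum_l(G_l^+)^2}+G_j^-\,\frac{\sum_lG_l^+}{\sum_l(G_l^-)^2},\qquad q_{jl}:=\frac{p_jG_l-p_lG_j}{\sum_iG_i^2}.
\]
Then $\sum_jp_jG_j=0$, and therefore
\begin{equation}\label{eq:q}
q_{jl}=-q_{lj},\qquad\sum_lq_{jl}G_l=p_j\geq1.
\end{equation}

Take a Lipschitz function $\beta:\R\to I$ which equals $b$ on $(-\infty,-1]$ and $-a$ on $[1,\infty)$. For $\delta>0$ put
\[
w(u):=\exp\int_0^u\beta(\delta t)\,\dd t,\qquad w_{jl}(u):=q_{jl}(\beta(\delta u))\,w(u),\qquad h_j:=\sum_lw_{jl}*K_l.
\]
For fixed $\delta$, the function $w(u)$ is comparable to $\min\{\ee^{bu},\ee^{-au}\}$. In particular all these functions are integrable, and antisymmetry gives
\begin{equation}\label{eq:cancel}
\sum_jh_j*K_j=\sum_{j,l}w_{jl}*K_l*K_j=0.
\end{equation}
Next,
\[
\frac{h_j(u)}{w(u)}=\sum_l\int q_{jl}\bigl(\beta(\delta u-\delta v)\bigr)\,\frac{w(u-v)}{w(u)}\,K_l(v)\,\dd v.
\]
The quotient under the integral equals $\exp(-v\beta(\delta u)+O(\delta v^2))$, uniformly in $u$. It is bounded by $\max\{\ee^{-bv},\ee^{av}\}$, which is integrable against $|K_l|$ because $b<n$. Dominated convergence, \eqref{eq:G} and \eqref{eq:q} show that
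\[
\lim_{\delta\to0}\,\sup_u\,\bigl|h_j(u)/w(u)-p_j(\beta(\delta u))\bigr|=0.
\]
We fix $\delta$ so small that $\frac12w\leq h_j\leq cw$ for all $j$.

Now define $D\in L^1(\R^n)$ by
\[
D(x):=\sum_j\int h_j(v)\,\ee^{-nv}\varphi_j(\ee^{-v}x)\,\dd v.
\]
Then $K_D=\sum_jh_j*K_j$, and this is zero by \eqref{eq:cancel}. Moreover,
\[
\hat D(\xi)=(x_0\cdot\xi)^2S(\xi),\qquad S(\xi):=\sum_j\int h_j(v)\,\ee^{2v}\psi_j(\ee^v\xi)\,\dd v,\qquad\xi\neq0.
\]
Only those $v$ which are within a fixed distance of $-\log|\xi|$ contribute. For them $h_j(v)$ is comparable to $\omega(|\xi|)$, where $\omega(r):=\min\{r^{-b},r^a\}$. Keeping only the term $j=1$ for the lower bound, we find for all multi-indices $\alpha$
\[
S(\xi)\geq c\,|\xi|^{-2}\omega(|\xi|),\qquad|\partial^\alpha S(\xi)|\leq c_\alpha|\xi|^{-2-|\alpha|}\omega(|\xi|).
\]
By the chain rule, $\sigma(\xi):=\ii\,(x_0\cdot\xi)\sqrt{S(\xi)}$ satisfies $|\partial^\alpha\sigma(\xi)|\leq c_\alpha|\xi|^{-|\alpha|}\omega(|\xi|)^{1/2}$.

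Split $\sigma$ by a smooth dyadic partition of unity into pieces supported in $2^{l-1}\leq|\xi|\leq2^{l+1}$, $l\in\mathbb Z$. Integration by parts bounds their inverse Fourier transforms by
\[
c_M\,2^{ln}\,\omega(2^l)^{1/2}\,(1+2^l|x|)^{-M}\qquad\text{for every }M.
\]
Since $\sum_l\omega(2^l)^{1/2}<\infty$, their sum $\Delta$ converges in $L^1$, and $\hat\Delta=\sigma$. Summing the bounds gives \eqref{eq:decay}. As $\sigma$ is non-zero, odd and purely imaginary, $\Delta$ is non-zero, odd and real. Finally, $\vartheta^\circ$ has the Fourier transform $|\sigma|^2=\hat D$. So $D$ is the density of $\vartheta^\circ$, and $K_D=0$ means that $\rad\vartheta^\circ=0$.
\end{proof}

\begin{theorem}\label{thm:counter}
Assume that $(\R^n,\|\cdot\|)$ does not embed in $L_0$. Then there is a random vector $Z$ with a density and with $\Ee\|Z\|<\infty$ such that $\law(Z)$ and $\law(-Z)$ are mutually singular and, for an independent copy $Z'$,
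\begin{equation}\label{eq:plusminus}
\law(\|Z-Z'\|)=\law(\|Z+Z'\|).
\end{equation}
If $b_0\in(0,n)$ and $\|x\|^{-s}$ is not positive definite for any $s\in(0,b_0]$, the density can be chosen in $L^r$ for all $1\leq r\leq2n/(2n-b_0)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:indef} and~\ref{lem:odd} we can apply Proposition~\ref{prop:null} with $a_0=2$, and with $b_0=0$ or the given $b_0$. Normalize $\Delta$ such that $\int\Delta^+\,\dd x=1$, and let $Z$ have the density $\Delta^+$. Since $\Delta$ is odd, $-Z$ has the density $\Delta^-$. By \eqref{eq:PQrad},
\[
0=\rad\vartheta^\circ=2\law(\|Z-Z'\|)-2\law(\|Z+Z'\|).
\]
The integrability statements follow from \eqref{eq:decay}, because $a>2$ and $b>b_0$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
For separable Banach spaces $E$ and $F$ the following assertions are equivalent.
\begin{enumerate}
\item Random elements $X$ of $E$ and $Y$ of $F$ are independent whenever $V^2_{f,g}(X,Y)=0$ for all bounded continuous $f$ and $g$.
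\item Both $E$ and $F$ embed in $L_0$.
\end{enumerate}
If $E$ does not embed in $L_0$, there are an integrable $X$ and a non-constant, two-valued function $Y$ of $X$ such that $\|X_1-X_2\|$ is independent of $(Y_i)_{i\geq1}$.
\end{theorem}

\begin{proof}
Assume b). If all $V^2_{f,g}(X,Y)$ vanish, then $\rad\vartheta^\circ=0$ for the measure $\vartheta$ in \eqref{eq:Vrad}. Theorem~\ref{thm:unique} gives $\vartheta^\circ=0$. Hence $\vartheta=0$, i.e. $X$ and $Y$ are independent.

If b) fails, we may assume by symmetry that a finite-dimensional subspace of $E$ does not embed in $L_0$. Take $Z$ in this subspace as in Theorem~\ref{thm:counter}, an independent fair sign $\epsilon$, and $y_0\in F\setminus\{0\}$. Put $X:=\epsilon Z$ and $Y:=\epsilon y_0$. Since $\law(Z)$ and $\law(-Z)$ are mutually singular, $Y$ is almost surely a function of $X$. By \eqref{eq:plusminus}, the conditional law of $\|X_1-X_2\|=\|Z_1-\epsilon_1\epsilon_2Z_2\|$ given the signs does not depend on them. Therefore the three terms in \eqref{eq:V} cancel for all $f$ and $g$.
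\end{proof}

\begin{remark}\label{rem:main}
a) The counterexample also applies to all Borel functions $f$ of at most linear growth, in particular to $f(r)=r$. For the maximum norm on $\R^n$, $n\geq4$, one can prescribe any finite number of moments. Indeed, this norm is not strictly convex and none of its powers is a polynomial, so every $s\leq0$ is indefinite by Lemma~\ref{lem:indef}. It is linear near a suitable $x_0$, so the expansion in the proof of Lemma~\ref{lem:odd} can be carried to any order, and that lemma holds for all $s<n$. Proposition~\ref{prop:null} then applies with arbitrary $a_0$.

b) In Theorem~\ref{thm:main}.a) one cannot replace all pairs $(f,g)$ by a single one. Let $Y=\pm y_0$ with equal probabilities, and let $P$ and $Q$ be the two conditional laws of $X$. Then $V^2_{f,g}(X,Y)$ is a fixed multiple of $\int f(\|x\|)\,\dd(P-Q)^\circ$. If this quadratic form has no non-trivial zero, it has a constant sign. In that case one of the functions $\pm(f(\|x\|)-f(0))$ is non-constant and negative definite. For $\ell_p^3$ with $2<p\leq\infty$ this is impossible \cite{Misiewicz,Zastavnyi}, although these spaces embed in $L_0$.
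\end{remark}

\section{Estimating dependence}\label{sec:est}

Countably many functions suffice in Theorem~\ref{thm:main}. Let $f_i(r):=\ee^{-ir}$ for $i=1,2,\dots$ and
\[
T(X,Y):=\sum_{i,j\geq1}2^{-i-j}\,\bigl|V^2_{f_i,f_j}(X,Y)\bigr|.
\]
We write $T_N$ for the value of $T$ at the empirical distribution of $(X_l,Y_l)_{l\leq N}$. At this distribution
\begin{equation}\label{eq:matrix}
V^2_{f,g}=\frac1{N^2}\sum_{l,m=1}^NA_{lm}B_{lm},
\end{equation}
where $A$ and $B$ arise from the matrices $(f(\|X_l-X_m\|))$ and $(g(\|Y_l-Y_m\|))$ by centring rows and columns. This algebraic identity, see \cite[Lem.~4.2]{BKS}, does not use negative definiteness. Let $T_N^\pi$ be the statistic computed from $(X_l,Y_{\pi(l)})_{l\leq N}$, and let $p_N$ be the proportion of permutations $\pi$ with $T_N^\pi\geq T_N$.

\begin{corollary}[Consistency]
Let $E$ and $F$ embed in $L_0$, and let $(X,Y)$ have an arbitrary law on $E\times F$. Then $T_N\to T(X,Y)$ almost surely, and $T(X,Y)=0$ if, and only if, $X$ and $Y$ are independent. The test which rejects for $p_N\leq\alpha$ has level $\alpha$ for every $N$. If $X$ and $Y$ are dependent, then $p_N\to0$ almost surely.
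\end{corollary}

\begin{proof}
The convergence is the strong law for V-statistics with uniformly bounded kernels. If $T(X,Y)=0$, then $\ee^{-r-r'}(\rad\vartheta^\circ)(\dd r,\dd r')$ annihilates all polynomials in $(\ee^{-r},\ee^{-r'})$. So $\rad\vartheta^\circ=0$, and Theorem~\ref{thm:main} gives independence. The converse is clear from \eqref{eq:Vrad}, and the level follows from exchangeability.

Fix the sample and let $\pi$ be uniformly distributed. For $f=f_i$ and $g=f_j$ the entries of $A$ and $B$ are bounded by $2$, and those of $B$ add up to zero. Hence $\Ee_\pi B_{\pi(l)\pi(m)}B_{\pi(l')\pi(m')}=O(1/N)$ for distinct $l,m,l',m'$. Only $O(N^3)$ quadruples have a repeated index. So the permuted version of \eqref{eq:matrix} has second moment at most $c/N$, with an absolute constant $c$. Markov's inequality gives $p_N\leq c/(\sqrt N\,T_N)$, and this tends to zero if $T(X,Y)>0$.
\end{proof}

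\section{Remarks on the two-sample problem}\label{sec:two}

The second problem of the introduction is solved by the same two theorems. Part c) below is related to the comparison of $\Ee f(\|Z-Z'\|)$ and $\Ee f(\|Z+Z'\|)$ by Buja, Logan, Reeds and Shepp \cite{BLRS}.

\begin{corollary}\label{cor:two}
For a separable Banach space $E$ the following assertions are equivalent.
\begin{enumerate}
\item $E$ embeds in $L_0$.
\item The implication \eqref{eq:MPB} holds for all laws $P$ and $Q$ on $E$.
\item Every random element $Z$ of $E$ which satisfies \eqref{eq:plusminus} is symmetric.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:PQrad} and Theorem~\ref{thm:unique}, a) implies b). The choice $Q=\law(-Z)$ shows that b) implies c). By Theorem~\ref{thm:counter}, c) implies a).
\end{proof}

In dimension $n\leq3$, therefore, \eqref{eq:MPB} needs no assumption on the laws. In higher dimensions it does, and we can say how strong the assumption has to be.

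\begin{theorem}\label{thm:Lr}
Let $n\geq4$.
\begin{enumerate}
\item If $P$ and $Q$ have densities in $L^r(\R^n)$ for some $r>2n/(n+3)$, then \eqref{eq:MPB} holds for every norm on $\R^n$.
\item If $1\leq r<2n/(n+3)$ and $2<p\leq\infty$, then \eqref{eq:MPB} fails in $\ell_p^n$ for some $P$ and $Q$ with densities in $L^r(\R^n)$ and finite first moments.
\end{enumerate}
\end{theorem}

\begin{proof}
Part b) follows from Theorem~\ref{thm:known}.c),~d) and Theorem~\ref{thm:counter}, with $b_0$ close to $n-3$.

For a) we may assume $r<2$. Then $n(2-2/r)>n-3$, and we pick $s\in(n-3,n-2)$ with $s<n(2-2/r)$. We claim that for all real $\Delta\in L^1\cap L^r$
\begin{equation}\label{eq:energy}
\iint\|x-y\|^{-s}\Delta(x)\Delta(y)\,\dd x\,\dd y\geq c\int|\xi|^{s-n}|\hat\Delta(\xi)|^2\,\dd\xi.
\end{equation}
By Young's inequality and the choice of $s$, the left-hand side converges absolutely and is continuous on $L^1\cap L^r$.

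Suppose first that the norm is smooth off the origin and that $\Delta$ is a Schwartz function. For a Euclidean unit vector $\xi$ let $A_\xi(t)$ be the $(n-1)$-dimensional volume of $\{x:\|x\|\leq1,\ x\cdot\xi=t\}$. With $q=n-1-s\in(1,2)$, the formula of Gardner, Koldobsky and Schlumprecht \cite{GKS}, see also \cite[Sec.~4]{KKYY}, reads
\[
(\|\cdot\|^{-s})^\wedge(\xi)=\frac{\pi s}{\Gamma(-q)\,|\cos(\pi q/2)|}\int_0^\infty\frac{A_\xi(0)-A_\xi(t)}{t^{1+q}}\,\dd t,
\]
and $\Gamma(-q)>0$. By Brunn's theorem $A_\xi(t)\leq A_\xi(0)$, and $A_\xi(t)=0$ if $t$ exceeds the circumradius of the unit ball. So the right-hand side is bounded below by a constant $c>0$ which depends only on $n$, $s$, the inradius and the circumradius. Homogeneity and Parseval's identity give \eqref{eq:energy}. For the general case we approximate the norm by smooth norms, uniformly on the sphere. Then we approximate $\Delta$ in $L^1\cap L^r$ and use Fatou's lemma on the right.

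Let $\Delta$ be the density of $P-Q$. If the three laws in \eqref{eq:MPB} coincide, the left-hand side of \eqref{eq:energy} is zero by \eqref{eq:PQrad}. Hence $\Delta=0$.
\end{proof}

\section{Conclusion}

Functions of a norm detect every dependence through \eqref{eq:V}, and every difference of two laws through \eqref{eq:MPB}, exactly when the norm embeds in $L_0$. This class is strictly larger than the class of norms accessible by negative definite functions of the norm, and on it the matrix estimator \eqref{eq:matrix} yields a test which is consistent without moment conditions. Outside this class no choice of transformations or bandwidths turns \eqref{eq:V} into a characterization of independence. Statistics which compare several distances from a common point within one space, such as that of \cite{HHG}, are not of the form \eqref{eq:V}, and our counterexamples say nothing about them.

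We have not decided whether the random vector in Theorem~\ref{thm:counter} can be chosen bounded, nor what happens in Theorem~\ref{thm:Lr} at the endpoint $r=2n/(n+3)$.

\end{document}
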